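\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}

\title{Missing Frobenius traces in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones and Vissuet found fifty families of elliptic curves over $\Q$ with a missing Frobenius trace, coming from modular curves of genus zero, and Vissuet carried the classification through genus two. We treat all genera at once, without assuming a positive answer to Serre's uniformity question. For each odd integer $r$, we prove that every elliptic curve over $\Q$ for which $r$ is a missing trace lies in one of the fifty families, apart from finitely many $j$-invariants. For even $r$ we prove the same among curves with $v_2(j)\notin\{3,6,9\}$. A single finite set of exceptions serves for all reduced residue classes to all moduli.
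\end{abstract}

\maketitle

\section{Introduction and statement of results}

For an elliptic curve $E$ over $\Q$ and a prime $p$ of good reduction, put $a_p(E):=p+1-\#E(\F_p)$. When $E$ has no complex multiplication, Lang and Trotter \cite{LT} predict that for each $r\in\Z$,
\[
\#\{p\le X: a_p(E)=r\}\sim C_{E,r}\frac{\sqrt X}{\log X}.
\]
The case $r=1$ concerns the anomalous primes of Mazur \cite{Ma72}. Let $\rho_E:G_\Q\to\GL_2(\Zh)$ be the representation on the torsion of $E$, and $\rho_{E,m}$ its reduction modulo $m$. The constant $C_{E,r}$ vanishes exactly when, for some $m$, no matrix in $\rho_{E,m}(G_\Q)$ has trace $r$. By compactness this means that $r\notin\tr\rho_E(G_\Q)$. We then call $r$ a \emph{missing Frobenius trace} for $E$.

A \emph{missing trace group} is an open subgroup of $\GL_2(\Zh)$ with surjective determinant whose traces omit some integer. Its genus is that of the associated modular curve. Let $\cF_0$ be the set of elliptic curves over $\Q$ whose Galois image is conjugate into a maximal missing trace group of genus zero. The following is known.

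\begin{theorem}[Jones--Vissuet \cite{JV}, Vissuet {\cite[Theorems 11, 12 and 21]{V}}]\label{known}
Up to conjugacy there are $52$ maximal missing trace groups of genus zero, and $\cF_0$ is a union of $50$ explicit families. The modular curve of a maximal missing trace group of positive genus has finitely many rational points.
\end{theorem}

Vissuet also determines the curves arising in genus one and two, and proves that each fixed positive genus contributes finitely many $j$-invariants \cite[Corollary 22 and Theorem 23]{V}. This does not control the union over all genera. Indeed, there are infinitely many maximal missing trace groups whose modular curves have rational CM points \cite[Theorem 8]{V}. The next example shows the difficulty already for $r=1$.

\begin{example}\label{ex}
Let $E'$ belong to the level $4$ family of \cite{JV}. Its discriminant is minus a square, and it has no trace congruent to $1$ modulo $4$. Suppose that $\rho_{E',p}(G_\Q)$ is the normalizer of a Cartan subgroup for an odd prime $p$. Let $E$ be the twist of $E'$ by the quadratic character $\ve$ which cuts out that Cartan subgroup. Where $\ve=1$, the trace of $\rho_E$ is not $1$ modulo $4$. Where $\ve=-1$, it is $0$ modulo $p$. So $E$ misses the trace $1$ modulo $4p$.
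\end{example}

Serre's uniformity question \cite{Se72} is open, so we may not assume that such primes $p$ are bounded. Our main result is unconditional and makes no restriction on the genus.

\begin{theorem}\label{main}
There is a finite set $J\subseteq\Q$ with the following property. Let $E$ be an elliptic curve over $\Q$ with $j_E\notin J$, and suppose that $E$ has a missing Frobenius trace $r$ such that
\begin{enumerate}
\item[(a)] $\rho_{E,p}$ is surjective for every prime $p>37$ dividing $r$, and
\item[(b)] $r$ is odd, or $v_2(j_E)\notin\{3,6,9\}$.
\end{enumerate}
Then $E\in\cF_0$.
\end{theorem}

Hypothesis (a) disappears once $r$ is fixed, and both hypotheses disappear for reduced residue classes.

\begin{corollary}\label{cor}
\begin{enumerate}
\item For each odd $r$ there is a finite set $J_r\subseteq\Q$ such that every $E$ over $\Q$ with $j_E\notin J_r$ and $C_{E,r}=0$ lies in $\cF_0$. For even $r$ the same holds among curves with $v_2(j_E)\notin\{3,6,9\}$.
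\item If $j_E\notin J$ and, for some $m$, the traces of $\rho_{E,m}$ omit a class in $(\Z/m\Z)^\times$, then $E\in\cF_0$.
\end{enumerate}
\end{corollary}

In particular, up to finitely many $j$-invariants, the fifty families contain every elliptic curve over $\Q$ with a congruence obstruction to anomalous primes. We expect Theorem \ref{main} to hold without (a) and (b), but we have not proved this; see Section \ref{remarks}. The set $J$ is ineffective, since it comes from Faltings' theorem.

The proof has a Diophantine step and a group-theoretic step. The first rules out Example \ref{ex} and its analogue for square discriminant.

\begin{theorem}\label{square}
Let $E$ be a non-CM elliptic curve over $\Q$ whose discriminant lies in $\pm(\Q^\times)^2$. Then there is no prime $p\ge13$ for which $\rho_{E,p}(G_\Q)$ is the normalizer of a non-split Cartan subgroup.
\end{theorem}

We follow Mazur's formal immersion method \cite{Ma78}. As in Darmon--Merel \cite{DM} and Lemos \cite{Le1,Le2}, an auxiliary level structure supplies a quotient of rank zero. We work at a CM point instead of a cusp; formal immersions away from the cusps were used by Parent \cite{Pa}. Our annihilating differential is a sum of products of two weight one Eisenstein series. The link between such products and rank zero is due to Borisov--Gunnells \cite{BG} and Kato \cite{Ka}. At the CM point the differential becomes an elliptic Dedekind sum of the kind introduced by Sczech \cite{Sc}, which we evaluate exactly.

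The second step builds an element of trace $r$ one prime at a time, using inertia groups to limit entanglement. Ramification is used for a similar purpose by Furio \cite{Fu}, and by Lee, Mayle and Rakvi \cite{LMR}, who classify the congruence obstructions in Koblitz's conjecture.

Section \ref{prelim} collects facts about division fields. Theorem \ref{square} is proved in Section \ref{squaresec}, and Theorem \ref{main} and its corollary in Section \ref{mainsec}. Section \ref{remarks} describes what remains open.

\section{Notation and preliminaries on division fields}\label{prelim}

Let $E$ be a non-CM elliptic curve over $\Q$ with discriminant $\Delta$ and invariant $j$, and let $G:=\rho_E(G_\Q)$. The Weil pairing gives $\det G=\Zh^\times$. A subscript $\ell$ on an element or subgroup of $G$ denotes projection to $\GL_2(\Z_\ell)$, and $G(m)$ is the reduction of $G$ modulo $m$. We make two exceptions, setting
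\[
K_\ell:=\{g\in G: g=I\text{ away from }\ell\},\qquad K_\ell^{\pm}:=\{g\in G: g=I\text{ or }g=-I\text{ away from }\ell\}.
\]
We view $K_\ell$ as a normal subgroup of $G_\ell$.

Write $\sgn$ for the sign character of $\GL_2(\F_2)\simeq S_3$. We use the following quadratic characters of $G$: the character $\chi_\Delta:=\sgn$, which cuts out $\Q(\sqrt\Delta)=\Q(\sqrt{j-1728})$; the determinant $\chi_4$ modulo $4$; and, for odd $\ell$, the Legendre symbol $\chi_\ell$ of the determinant.

For odd $\ell$, let $C_\ell\subseteq\GL_2(\F_\ell)$ be a non-split Cartan subgroup and $N_\ell$ its normalizer. Elements of $N_\ell\setminus C_\ell$ have trace zero, and hence scalar square. We call $\ell$ \emph{surjective} if $G(\ell)=\GL_2(\F_\ell)$, \emph{non-split} if $G(\ell)=N_\ell$, and \emph{octahedral} if $G(\ell)$ has projective image $S_4$ and $\ell\ge5$. For non-split $\ell$, let $\ve_\ell$ be the character $G\to N_\ell/C_\ell=\{\pm1\}$. It takes the value $-1$ at complex conjugation.

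\begin{theorem}\label{images}
\begin{enumerate}
\item Every prime $p>37$ is surjective or non-split.
\item If some prime $p>37$ is non-split, then $G(2)$ is irreducible and every odd prime is surjective, non-split or octahedral. Only $5$ and $13$ can be octahedral.
\item If $\ell\ge5$ is surjective, then $\SL_2(\Z_\ell)\subseteq K_\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), see \cite{FL}, which builds on \cite{Ma78,BPR,Zy}. In the situation of (2), Lemos \cite{Le1,Le2} shows that no $G(\ell)$ lies in a Borel subgroup or in the normalizer of a split Cartan subgroup. The remaining possibilities are given by \cite{Zy,FL}.

For (3), note that no $G(q)$ has projective image $A_5$, because the determinant is surjective. Hence $\PSL_2(\F_\ell)$ is not a composition factor of $G_q$ for any $q\ne\ell$. It is therefore a composition factor of $K_\ell$, and \cite[IV-23, Lemma 3]{Se68} applies.
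\end{proof}

If $E$ has potentially good reduction at $q$, the inertia group $I_q$ acts on the prime-to-$q$ torsion through a subgroup $\Phi_q$ of the automorphism group of the reduced curve \cite[\S5.6]{Se72}. Its elements have order $1,2,3,4$ or $6$. It acts faithfully on the $\ell$-adic Tate module for $\ell\neq q$, and on $E[\ell]$ if moreover $\ell$ is odd. For $q\ge5$ it is cyclic, and we write $e_q$ for its order.

\begin{lemma}\label{local}
Let $\ell\ge5$ be non-split.
\begin{enumerate}
\item $E$ has potentially good reduction at $\ell$ and at every prime $q\not\equiv\pm1\bmod\ell$.
\item Let $I'$ be the kernel of $I_\ell\to\Phi_\ell$, so that $\rho_E(I')\subseteq K_\ell$. Unless $\ell=7$ and $e_7\in\{3,6\}$, we have $e_\ell\mid\ell+1$, and $I'$ acts on $E[\ell]$ through a fundamental character of level two of $I_\ell$. Its image is then cyclic of order $(\ell^2-1)/e_\ell$ and contains the scalars.
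\item Suppose $\ell\in\{5,7,11\}$, and let $B_\ell$ be the Sylow $2$-subgroup of $C_\ell^2$. The reduction of $K_\ell^\pm$ modulo $\ell$ contains $B_\ell$ and an element of trace zero. The reduction of $K_\ell$ contains $B_\ell^2$ and the scalars of $2$-power order.
\end{enumerate}
\end{lemma}

\begin{proof}
If an element of $N_\ell$ has eigenvalues in $\F_\ell$, their ratio is $\pm1$. At a prime of potentially multiplicative reduction the decomposition group is triangular, and the ratio of its diagonal characters is cyclotomic. This gives (1).

Put $e=e_\ell$, and let $\sigma\in I_\ell$ lift a topological generator of tame inertia. Since $\ell\nmid\#N_\ell$, it generates the image of $I_\ell$ modulo $\ell$, and $\det\sigma$ generates $\F_\ell^\times$.

Suppose that the reduction is potentially ordinary. Then $\sigma$ has eigenvalues in $\F_\ell$. As $\det\sigma$ is a non-square, they are $a,-a$, and $\ell\equiv3\bmod4$. Also $\sigma^e$ has eigenvalues $1$ and $(\det\sigma)^e$, so $\ell-1\mid 2e$. Thus $\ell=7$ and $e\in\{3,6\}$.

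Suppose that the reduction is potentially supersingular. Then $e\mid\ell+1$, by the usual criterion for $j=0$ and $j=1728$. Work over the extension of $\Q_\ell^{\rm nr}$ of degree $e$, with $v(\ell)=e$. Let $e'$ be the valuation of the coefficient of $X^\ell$ in the formal multiplication by $\ell$. If the Newton polygon had a break, we would have $1\le e'<e\ell/(\ell+1)\le\ell$, and some $\ell$-torsion point would have valuation $e'/(\ell^2-\ell)$. This contradicts $\ell\nmid\#N_\ell$. So there is no break, and (2) follows from \cite[\S\S1.9--1.10]{Se72}.

We turn to (3). For $\ell=5$, the group $B_5$ consists of the scalars, so (2) applies. Moreover $\sigma^3\in K_5^\pm$ has non-square determinant and projective order two, hence trace zero.

For $\ell=7,11$, the group $B_\ell$ is cyclic of order $8$ or $4$, so it contains an element of trace zero and $-I\in B_\ell^2$. It therefore suffices to obtain $B_\ell$ from $K_\ell^\pm$. In the supersingular case, (2) shows that the order of $\sigma$ modulo $\ell$ has the same $2$-part as $\ell^2-1$. So $\sigma^6\in K_\ell^\pm$ generates a subgroup of $C_\ell$ containing $B_\ell$. In the ordinary case, $\sigma^3\in K_7^\pm$ reduces to an element outside $C_7$. Its commutators with $G$ lie in $K_7$ and cover the norm one subgroup of $C_7$, which is $B_7$.
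\end{proof}

\section{Elliptic curves whose discriminant is plus or minus a square}\label{squaresec}

In this section we prove Theorem \ref{square}. Suppose that $\Delta\in\delta(\Q^\times)^2$ with $\delta=\pm1$, and that $p\ge13$ is non-split. Define a character $\nu$ of $\GL_2(\Z/4\Z)$ by $\nu:=\sgn$ if $\delta=1$, and $\nu:=\sgn\cdot\det$ if $\delta=-1$. Let $\Gamma\subseteq\GL_2(\Zh)$ be the preimage of $\ker\nu\times N_p$. It contains the scalars and has surjective determinant. The curve $E$ gives a rational point $P$ on the associated modular curve $X$.

A non-cuspidal geometric point of $X$ is an elliptic curve together with a non-split Cartan algebra acting on its $p$-torsion and one of the two $\ker\nu$-orbits of bases of its $4$-torsion. Let $E_0$ be the curve $y^2=x^3-x$. Its automorphism $i$ has $\nu(i)=-1$, so it exchanges the two orbits. Hence, if $p\equiv3\bmod4$, there is a unique point $Q$ of $X$ with underlying curve $E_0$ and Cartan algebra $\F_p[i]$. By uniqueness $Q$ is rational. The same uniqueness holds in characteristic $5$. We will show that $P=Q$.

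\subsection{Reduction modulo $5$}

\begin{lemma}\label{modfive}
We have $p\equiv3\bmod4$, and $P$ and $Q$ have the same reduction modulo $5$.
\end{lemma}

\begin{proof}
Let $F$ be the imaginary quadratic field cut out by $\ve_p$. By Lemma \ref{local}, the image of $I_p$ is cyclic of projective order greater than two, so it lies in $C_p$. A Frobenius element acts on it non-trivially, by the $p$-th power. Hence $p$ is inert in $F$.

If $F$ were ramified at an odd prime $q\ne p$, some element of $I_q$ would have trace zero modulo $p$. The reduction at $q$ would then be potentially good, and $\Phi_q$ would have an element of order four. Such an element of $\SL_2(\Z_2)$ is a transposition modulo $2$, whereas $\chi_\Delta$ is unramified at $q$. So $F$ is $\Q(i)$ or $\Q(\sqrt{-2})$.

The reduction at $5$ is potentially good. Since $j-1728$ is a square in $\Q_5$ and $-1728\equiv2\bmod5$, we have $5\nmid j$. With the previous paragraph this gives $e_5\le2$, so after a quadratic twist $E$ has good reduction at $5$. Frobenius acts on $E[2]$ by an even permutation. Thus either $a_5\in\{\pm1,\pm3\}$, or Frobenius is trivial on $E[2]$ and $a_5=\pm2$. In particular $p\nmid a_5$, so $5$ splits in $F$, and $F=\Q(i)$. It follows that $p\equiv3\bmod4$.

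Let $\psi,\psi_0:G_F\to(\Z[i]/p)^\times$ give the actions on $E[p]$ and $E_0[p]$. By Lemma \ref{local} we may identify $C_p$ with $(\Z[i]/p)^\times$ so that $\psi=\psi_0$ on $I'$. Then $(\psi/\psi_0)^{12}$ is unramified everywhere, and hence trivial. So $a_5$ is congruent to the trace of $\zeta(u+vi)$, where $\{|u|,|v|\}=\{1,2\}$ and $\zeta^3=1$. Comparing determinants gives $\zeta^{p+1}=1$. Therefore
\[
a_5\equiv2u\quad\text{or}\quad(a_5+u)^2\equiv3v^2\pmod p.
\]
For odd $a_5$ we have $0<|a_5-2u|\le7$ and $(a_5+u)^2-3v^2\in\{-2,6,22,-12,-8,4\}$, which is incompatible with $p\ge13$.

So $a_5=\pm2$, and the Frobenius endomorphism $\varpi=\pm1\pm2i$ is trivial on the $2$-torsion. Then $(\varpi-1)/2$ is an endomorphism, and the reduced curve has endomorphism ring $\Z[i]$. Since $\varpi$ has non-zero trace modulo $p$, it generates the Cartan algebra, which is thus $\F_p[i]$.
\end{proof}

\subsection{An annihilating differential}

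For a lattice $\Lambda\subseteq\C$, let $Z$ be the Weierstrass zeta function minus the $\mathbb R$-linear function which makes it $\Lambda$-periodic. It is odd, and we set $Z(0):=0$. We use the following classical facts (see \cite{We}). For $z\notin\Lambda$, the value $Z(z)$ is the value at $s=0$ of the entire function $\sum_{w\in z+\Lambda}w^{-1}|w|^{-2s}$. For a non-zero endomorphism $n$ of $\C/\Lambda$,
\begin{equation}\label{dist}
\sum_{nx=0}Z(z+x)=nZ(nz),\qquad\sum_{nx=0}\wp(z+x)=n^2\wp(nz).
\end{equation}
If $u,v,w$ are non-zero points with sum zero, then $-Z(u)-Z(v)-Z(w)$ is the slope of the line through them in the coordinates $(\wp,\wp'/2)$, and
\begin{equation}\label{add}
\bigl(Z(u)+Z(v)+Z(w)\bigr)^2=\wp(u)+\wp(v)+\wp(w).
\end{equation}
For $u$ of order $m\ge3$, the identity
\[
mZ(u)=\sum_{n=1}^{m-2}\bigl(Z(u)+Z(nu)-Z((n+1)u)\bigr)
\]
expresses $mZ(u)$ through slopes. So $Z(u)$ is an algebraic modular form of weight one over $\Z[1/6m]$. It is an Eisenstein series, holomorphic at the cusps.

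Take $C_p=\F_p[\iota]^\times$ with $\iota=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then $\Gamma$ is stable under transposition, so the row and column conventions give the same curve $X$. Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $(\Z/4\Z)^2$. Put $\mathbf v:=\mathbf e_1+2\mathbf e_2$ if $\delta=1$, and $\mathbf v:=\mathbf e_2$ if $\delta=-1$. Define a function $\phi$ on pairs of vectors by
\[
\phi(g\mathbf e_1,g\mathbf v):=\nu(g)\qquad(g\in\GL_2(\Z/4\Z)),
\]
and by $\phi:=0$ on all other pairs. This is well defined, since $\nu$ is trivial on the stabilizer of $(\mathbf e_1,\mathbf v)$. One checks that
\begin{equation}\label{odd}
\phi(-a,b)=\phi(a,-b)=-\phi(a,b).
\end{equation}
Let $k$ be the largest power of $5$ dividing $p+1$. Thus $k\equiv1\bmod4$ and $4k\mid p+1$. For an elliptic curve with bases of its $4$-torsion and its $p$-torsion, set
\[
f:=\sum_{px=0}\ \sum_{4a=4b=0}\phi(a,b)\,Z(x+a)\,Z(k\iota x+b).
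\]

\begin{lemma}\label{rankzero}
The form $f$ is a cusp form of weight two on $X$, defined over $\Z[1/6p]$. The corresponding differential $\eta$ is pulled back from a quotient of the Jacobian of $X$ with finitely many rational points.
\end{lemma}

\begin{proof}
For points $u=x+a$ and $v=y+b$, with $x,y$ killed by $p$ and $a,b$ killed by $4$, put
\[
\Psi(u,v):=\tfrac12\phi(a,b)\bigl(\mathbf 1_{y=k\iota x}+\mathbf 1_{y=-k\iota x}\bigr).
\]
By \eqref{odd}, the function $\Psi$ is odd in each variable and $f=\sum\Psi(u,v)Z(u)Z(v)$. Since $N_p$ conjugates $\iota$ to $\pm\iota$, the function $\Psi$ is $\Gamma$-invariant, so $f$ is a form on $X$. If $T\in\SL_2(\Z)$ is conjugate to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, then $T^p$ multiplies $f$ by $\nu(T^p)=-1$. Hence $f$ vanishes at every cusp.

The holomorphic differentials on $X_\C$ decompose as $\bigoplus\pi^\Gamma$. Here $\pi$ runs over the representations of $\GL_2(\mathbb A_f)$ attached to weight two newforms, with trivial character because $\Gamma$ contains the scalars. Each Galois orbit of such $\pi$ gives a quotient of the Jacobian isogenous over $\Q$ to a power of the abelian variety of the newform (see \cite[Appendix A]{RSZB}). Normalize $L(\pi,s)$ to have center $s=1$. The condition $L(\pi,1)\ne0$ is Galois invariant \cite{Sh}, and it implies that this abelian variety has rank zero \cite{KL,Ka}. So it suffices to show that $f$ is orthogonal to each $\xi=h(\tau)d\tau\in\pi^\Gamma$ with $L(\pi,1)=0$.

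Regard $\Psi$ as a function of the two rows of an integral matrix modulo $4p$. Up to a constant, $f(\tau)$ is the value at $s=0$ of
\[
f_s(\tau):=\sum_{\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M_2(\Z)}\frac{\Psi(\gamma)\,(\operatorname{Im}\tau)^{2s}}{(a\tau+b)(c\tau+d)\,|a\tau+b|^{2s}\,|c\tau+d|^{2s}}.
\]
This is a finite sum of products of Eisenstein series, so the Petersson product $\langle h,f_{\bar s}\rangle$ is entire in $s$. We compute it for large real $s$.

The singular matrices contribute Eisenstein series of weight two, which are orthogonal to $h$. The matrices of negative determinant contribute the same as those of positive determinant. If $\det\gamma=n>0$ and $z=\gamma\tau$, the term of $\gamma$ in $f_s(\tau)d\tau$ is
\[
\Psi(\gamma)\,n^{-1-2s}(\sin\arg z)^{2s}\,\frac{dz}{z}.
\]
Unfold the integral and use polar coordinates in $z$. The integral of $(\gamma^{-1})^*\xi$ along a ray from $0$ to $\infty$ does not depend on the ray. With $\Gamma_1:=\Gamma\cap\SL_2(\Z)$, we find that $\langle h,f_s\rangle$ is a constant multiple of
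\[
\int_0^\pi(\sin\theta)^{2s}d\theta\cdot\sum_{\gamma\in M_2^+(\Z)/\Gamma_1}\Psi(\gamma)(\det\gamma)^{-1-2s}\int_0^{i\infty}(\gamma^{-1})^*\xi.
\]
Let $\lambda$ be the linear form $\int_0^{i\infty}$ on $\pi$. Since $\GL_2^+(\Q)/\Gamma_1=\GL_2(\mathbb A_f)/\Gamma$, the sum equals
\[
\int_{\GL_2(\mathbb A_f)}\Psi(g)\,\lambda(\pi(g)\xi)\,|\det g|^{1+2s}\,dg,
\]
where $\Psi$ is extended by zero outside $M_2(\Zh)$. As $\Psi$ is left invariant under an open compact subgroup, we may average $\lambda$ over that subgroup and so assume that it is smooth. This is then a Godement--Jacquet zeta integral. By \cite{GJ} it is $L(\pi,1+2s)$ times an entire function. Setting $s=0$ proves the lemma.
\end{proof}

\subsection{The value at the CM point}

Write $(E_0,dx/2y)=(\C/\Omega\Z[i],dz)$ with $\Omega>0$. The basis $\Omega,i\Omega$ gives a level structure representing $Q$, in which $\iota$ is multiplication by $i$. Let $f(Q)$ be the value of $f$ at these data.

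\begin{lemma}\label{value}
We have $f(Q)=-8p(p+1)/k$ if $\delta=1$, and $f(Q)=-16i\,p(p+1)/k$ if $\delta=-1$. In particular, $f(Q)$ is a unit at $5$.
\end{lemma}

\begin{proof}
On $E_0$ we have $Z(iz)=-iZ(z)$ and $\wp(iz)=-\wp(z)$. Put $\mu(a,b):=\phi(a,ib)$. Then $f(Q)=-iD_p$, where
\[
D_n:=\sum_{nx=0}\sum_{a,b}\mu(a,b)Z(x+a)Z(kx+b)=\frac1k\sum_{nx=0}\sum_{a,b}\sum_{ku=0}\mu(a,b)Z(x+a)Z(x+b+u)
\]
by \eqref{dist}. The term $x=0$ of $f$ is a cusp form of weight two and level four, so it vanishes. Thus $D_1=0$.

Put $R:=Z^2-\wp$ and $R(0):=0$. We claim that
\begin{equation}\label{distR}
\sum_{ku=0}R(z+u)=R(kz).
\end{equation}
Indeed, $\partial Z/\partial\bar z$ is constant, so \eqref{dist} shows that the difference of the two sides is holomorphic away from $E_0[k]$. It is bounded, hence constant there, and it changes sign under $z\mapsto iz$. So it is zero. For $z\in E_0[k]$ both sides vanish by the same symmetry.

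Write $c=b+u$. Applying \eqref{add} to $x+a$, $-x-c$ and $c-a$ gives
\begin{multline*}
2Z(x+a)Z(x+c)=R(x+a)+R(x+c)+R(c-a)\\
+2Z(c-a)\bigl(Z(x+a)-Z(x+c)\bigr)+2\cdot\mathbf 1_{a=c}\,\wp(x+a),
\end{multline*}
the case $a=c$ being the definition of $R$. Multiply by $\mu(a,b)$ and sum. The first two terms drop out by \eqref{odd}. Since $pa=-a$ and $pc=-c$, equations \eqref{dist} and \eqref{distR} give
\[
2kD_p=p^2U-pV_k,\qquad 0=2kD_1=U+V_k,
\]
where
\begin{align*}
U&:=\sum_{a,b}\mu(a,b)R(b-a)+2\sum_a\mu(a,a)\wp(a),\\
V_k&:=2\sum_{a,b}\sum_{ku=0}\mu(a,b)Z(c-a)\bigl(Z(a)-Z(c)\bigr).
\end{align*}
The identity $U+V_k=0$ also holds with $1$ in place of $k$, and $U$ does not depend on $k$. Hence
\begin{equation}\label{Dp}
f(Q)=\frac{i\,p(p+1)}{2k}\,V_1.
\end{equation}

To compute $V_1$, identify $m\in\Z[i]/4$ with the point $\Omega m/4$. Put $z_1:=Z(1)$, $z_2:=Z(1+2i)$ and $\kappa:=z_1-z_2$. Taking $n=1+i$ in \eqref{dist} gives $Z(1+i)=\kappa/(1+i)$. By \eqref{add}, and \eqref{dist} with $n=2$,
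\[
\kappa^2=\wp(1)+\wp(1+2i)+\wp(2i)=2\wp(2)+\wp(2i)=1.
\]
The summand of $V_1$ is invariant under $(a,b)\mapsto(ia,ib)$. The twelve points $a$ of order four form three orbits, represented by $1$, $1+2i$ and $1+i$.

Suppose that $\delta=1$. For $a=1+i$, only $b=\pm a$ occur, and $Z(b-a)=0$. For $a=1$ the non-zero values are $\mu(1,2\mp i)=\pm1$, and the sum over $b$ is
\[
Z(1-i)(z_1-iz_2)-Z(1+i)(z_1+iz_2)=i\kappa^2=i.
\]
For $a=1+2i$ they are $\mu(1+2i,\mp i)=\pm1$, and the sum is again $i$. So $V_1=16i$.

Suppose that $\delta=-1$. Then $\mu$ is symmetric, so $V_1=4\sum\mu(a,b)Z(a)Z(b-a)$. If $a$ is a unit and $\mu(a,b)\ne0$, then $i(2a-b)$ is $ib$ or $ib+2a$. So $b\mapsto2a-b$ preserves $\mu(a,b)$ and negates $Z(b-a)$, and these $a$ contribute nothing. For $a=1+i$, the values of $\mu$ at $b=1,\ i,\ 1+2i,\ 2+i$ are $-1,\ 1,\ 1,\ -1$. Pairing $b$ with $-b$, we get
\[
\sum_b\mu(a,b)Z(b-a)=-i\kappa-\kappa-i\kappa-\kappa=-2(1+i)\kappa.
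\]
So $V_1=16\cdot(-2\kappa^2)=-32$. Now apply \eqref{Dp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
The curve $X$ has a smooth model over $\Z_5$. The automorphisms of the reduction $\bar Q$ which preserve its level structure are $\pm1$. So the deformation ring of the reduced elliptic curve is the completed local ring of $X$ at $\bar Q$. By the Kodaira--Spencer isomorphism and Lemma \ref{value}, the differential $\eta$ is integral and does not vanish at $\bar Q$. In a local parameter $z$ with $z(Q)=0$, we thus have $\eta=\sum_{n\ge0}c_nz^n\,dz$ with $c_n\in\Z_5$ and $c_0\in\Z_5^\times$.

Lemma \ref{modfive} gives $z(P)\in5\Z_5$. The class of $P-Q$ is torsion in the quotient of Lemma \ref{rankzero}, so the $5$-adic integral vanishes:
\[
0=\int_Q^P\eta=\sum_{n\ge0}c_n\frac{z(P)^{n+1}}{n+1}.
\]
If $z(P)\ne0$, the first term has smaller valuation than all the others. Hence $P=Q$ and $j=1728$, a contradiction.
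\end{proof}

\section{Producing elements of prescribed trace}\label{mainsec}

\subsection{The exceptional set}

Let $\Sigma$ be the set of primes $\ell\le37$, and let $G_\Sigma$ be the projection of $G$ to $\Pi:=\prod_{\ell\in\Sigma}\GL_2(\Z_\ell)$.

Only finitely many groups $G_\Sigma$ occur as $E$ varies over non-CM curves. Indeed, the index of each $G_\ell$ is bounded \cite{Ar}. Let $\Pi'\subseteq\Pi$ be the kernel of reduction modulo $\prod_{\ell\in\Sigma}\ell$. It is a product of pro-$\ell$ groups for distinct $\ell$, so $G_\Sigma\cap\Pi'$ is the product of its projections. Each of these has index at most $[\Pi:\Pi']$ in $G_\ell$. Thus $G_\Sigma$ has bounded index in the topologically finitely generated group $\Pi$.

Let $J$ consist of the CM invariants together with those $j_E$ for which the modular curve of $G_\Sigma$ has finitely many rational points. This is a finite set. From now on we fix $E\notin\cF_0$ with $j\notin J$, and an integer $r$ satisfying (a) and (b) of Theorem \ref{main}. We must show that $r\in\tr G$.

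By the definition of $J$:
\begin{equation}\label{inf}
\text{any group containing $G$ whose level is supported on $\Sigma$ has a modular curve with infinitely many $\Q$-points.}
\end{equation}
If $G_\Sigma$ omitted a trace, its preimage would lie in a maximal missing trace group. That group would have genus zero by \eqref{inf} and Theorem \ref{known}. Since $E\notin\cF_0$, we conclude that
\begin{equation}\label{full}
\tr G_\Sigma=\prod_{\ell\in\Sigma}\Z_\ell.
\end{equation}

Call $g\in G$ \emph{good at $\ell$} if the coset $g_\ell K_\ell$ contains a matrix of trace $r$. As $\prod_\ell K_\ell\subseteq G$, it suffices to find $g$ with $\tr g_2=r$ which is good at every odd prime. Every coset of $\SL_2(\Z_\ell)$ has all traces, so every $g$ is good at each surjective $\ell\ge5$. If all primes above $37$ are surjective, \eqref{full} finishes the proof.

We therefore assume that some prime above $37$ is non-split. Then Theorem \ref{images}(2) applies. By Theorem \ref{square} we have $\Delta\notin\pm(\Q^\times)^2$, so $G(2)=\GL_2(\F_2)$. By Lemma \ref{local}, the reduction at $2$ and $3$ is potentially good. In view of \eqref{inf}, the tables of Sutherland and Zywina \cite{SZ} give the following.
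\begin{itemize}
\item Every $\ell$ with $13\le\ell\le37$ is surjective, and $G_\ell\supseteq I+\ell M_2(\Z_\ell)$ for $\ell=5,7,11$.
\item If $3$ is surjective, then $G_3=\GL_2(\Z_3)$. The one other group in the tables is the missing trace group $G_{9,4,1}$ of \cite{JV}, which \eqref{full} excludes.
\item If $3$ is non-split, then $G_3$ has level dividing $9$ and index $3$, $27$ or $9$. The set of $Y\bmod3$ with $I+3Y\in G_3$ is respectively $M_2(\F_3)$, the span of $C_3$, or the span of $I$ and $N_3\setminus C_3$. In the last case $j=(s^3+9s-6)^3$ for some $s\in\Q$.
\end{itemize}

\subsection{Bounding the entanglements}

Orders of elements are understood in the profinite sense.

\begin{lemma}\label{kernels}
\begin{enumerate}
\item $G$ contains every scalar of odd order, and $K_\ell\supseteq\Z_\ell^\times$ for non-split $\ell\ge5$.
\item There is a pro-$3$ element $\omega\in G$ such that $\omega_2$ has order three and $\omega_\ell=I$ for all odd $\ell\in\Sigma$.
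\item For odd $\ell\in\Sigma$, the group $K_\ell$ contains the kernel of $G_\ell\to G(\ell)$.
\item If $5$ is octahedral, the reduction of $K_5$ contains $G(5)\cap\SL_2(\F_5)\simeq\SL_2(\F_3)$. If $3$ is surjective, the reduction of $K_3$ contains the quaternion group $Q_8\subseteq\SL_2(\F_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projective image of $G(\ell)$ is $\PGL_2(\F_\ell)$, $S_4$ or dihedral. For odd $\ell$ it has no trivial composition factor on $\mathfrak{sl}_2(\F_\ell)$. So the projective image of $G_\ell$ has no central chief factor of odd order, and the abelianization of the projective image of $G$ is pro-$2$. The odd part of $(\Zh^\times G)^{\rm ab}$ therefore comes from scalars of odd order, and the determinant is injective on it. Given such a scalar $\lambda$, choose $g\in G$ of odd order with $\det g=\lambda^2$. Then $\lambda^{-1}g$ lies in the closed commutator subgroup of $G$, so $\lambda\in G$. With Lemma \ref{local}, this proves (1).

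By \eqref{full} there is $g\in G$ with $\tr g_2=1$ and $\tr g_\ell=0$ for odd $\ell\in\Sigma$. Its pro-$3$ part has order three at $2$ and is scalar at these $\ell$. Removing the scalars by (1) gives (2).

Let $L$ be the closed normal subgroup generated by $\omega$. The group $G_2/L_2$ is pro-$2$. For odd $\ell\in\Sigma$, the map $G\to G_\ell/K_\ell$ kills $L$ and every $K_q$. Consider the image of $\ker(G\to G_2)$ in $G_\ell/K_\ell$. The quotient by this image is a quotient of $G_2/L_2$, and the image itself is a $G$-equivariant quotient of a subgroup of $\prod_{q\ne2,\ell}G_q/K_q$. Hence every chief factor of $G_\ell/K_\ell$ of order greater than two also occurs, as a $G$-module, in $G_q/K_q$ for another odd prime $q$.

By (1), Theorem \ref{images}(3) and Lemma \ref{local}, the possible chief factors of $G_q/K_q$ of order greater than two are as follows.
\[
\begin{array}{l|l}
q\ge5\text{ surjective}&\text{none}\\
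q\ge5\text{ non-split}&q\text{-groups, and }\F_3(\ve_q)\text{ if }3\mid e_q\\
q=5\text{ octahedral}&\mathfrak{sl}_2(\F_5),\ \F_3(\chi_5),\ \F_2^2\\
q=3\text{ surjective}&\mathfrak{sl}_2(\F_3),\ \F_3(\chi_3),\ \F_2^2\\
q=3\text{ non-split}&\F_3^2,\ \F_3(\ve_3)
\end{array}
\]
Only factors of order three or four can be shared by two primes. The character $\chi_5$ is even, while $\chi_3$ and the $\ve_q$ are odd. So $\F_3(\chi_5)$ does not occur. In the octahedral case the reduction of $K_5$ thus contains the elements of order three, which generate $\SL_2(\F_3)$. Then $\F_2^2$ does not occur at $5$, and hence it does not occur at $3$. This proves (4). Finally, if $3$ is non-split, each $\Phi_q$ with $q\ge5$ embeds in the $2$-group $N_3$. So $3\nmid e_q$, and $\F_3(\ve_3)$ does not occur. This proves (3).
\end{proof}

Let $S$ be the set of non-split primes in $\{3,5,7,11\}$. Let $H$ be the group of $g\in G$ such that
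\begin{itemize}
\item $\ve_p(g)=1$ for every non-split $p>37$,
\item $\chi_5(g)=1$ if $5$ is octahedral, and
\item $g_3\in K_3$ if $3$ is surjective.
\end{itemize}
It contains $L$, the squares of all pro-$2$ elements, and every element of $G$ which is $\pm I$ at each odd prime outside $S$.

Every $g\in H$ is good at each odd prime outside $S$. At $3$ and $5$ this follows from Lemma \ref{kernels}, since $Q_8$ and $\SL_2(\F_3)\subseteq\SL_2(\F_5)$ have all traces modulo $3$ and $5$ respectively. Let $p>37$ be non-split, so that $p\nmid r$ by (a). The elements of trace zero in $C_p$ form one coset of the scalars, and by Lemma \ref{local} the reduction of $K_p$ contains a non-scalar element of $C_p$. So $g_pK_p$ contains a matrix of unit trace, which we can rescale by Lemma \ref{kernels}(1).

Now put
\[
A:=\{a\in H: a_\ell\in K_\ell\text{ for all }\ell\in S\}.
\]
This is a closed subgroup containing $L$. If $g\in H$ is good at every odd prime, then so is every element of $gA$. We will find such a $g$, and then use $A$ to correct its trace at $2$.

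\subsection{The odd primes}

Let $\cO:=\Z_2[\omega_2]$, the ring of integers of $\Q_2(\sqrt{-3})$. Let $\cN$ be the group of $g\in G$ such that $g_2$ normalizes $\langle\omega_2\rangle$. Since $\langle\omega_2\rangle$ is a Sylow $3$-subgroup of $L_2$, the Frattini argument gives $G=L\cN$. So a Sylow pro-$2$ subgroup $\cP$ of $\cN$ surjects onto every pro-$2$ quotient of $G$. For $x\in\cP$ we have
\begin{equation}\label{dich}
x_2\in1+2\cO\quad\text{if }\chi_\Delta(x)=1,\qquad\qquad x_2^2=-\det x_2\quad\text{if }\chi_\Delta(x)=-1.
\end{equation}

If $3\in S$, choose $x_0\in\cP$ whose component at $3$ has order eight. Otherwise put $x_0:=I$. Let $y:=x_0^4\in H$. Then $y_2\in1+8\cO$, and $y_3=-I$ if $3\in S$. For $\ell\in S\setminus\{3\}$, the element $x_0^2$ reduces into $B_\ell$, so $y_\ell\in K_\ell$ by Lemmas \ref{local}(3) and \ref{kernels}(3).

\begin{lemma}\label{goodelt}
There is $g\in H$ with $g_2\in\cO^\times$ which is good at every odd prime.
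\end{lemma}

\begin{proof}
We postpone the case in which $3\in S$, the index of $G_3$ is $9$, and $v_3(r)=1$.

Start with $g=x_0^2$ if $3\mid r$, and with $g=I$ otherwise. By Lemma \ref{local}(3), we can multiply by elements of the groups $K_\ell^\pm\subseteq H$, for $\ell\in S\setminus\{3\}$, so that modulo each such $\ell$ the element $g$ is $\pm I$ if $\ell\nmid r$ and has trace zero if $\ell\mid r$. It is then good at these primes by Lemma \ref{kernels}.

Suppose that $3\in S$. If $3\nmid r$, one of $g$ and $gy$ has trace $r$ modulo $3$, and it is good at $3$ because $1+3\Z_3\subseteq K_3$. If $3\mid r$, then $g_3^2=-I$ and $g_3$ reduces into $C_3$. The matrix $g_3(I+3bg_3)$ has trace $-6b$. It lies in $g_3K_3$ for all $b\in\Z_3$ if the index is $3$ or $27$, and for all $b\in3\Z_3$ if the index is $9$. So $g$ is good at $3$.

We turn to the postponed case. The modular curve of $G_3$ has degree $9$, one cusp, five elliptic points of order two and none of order three. Its fiber products with $X_{S_4}(5)$, $X_{\rm ns}^+(5)$, $X_{\rm ns}^+(7)$ and $X_{\rm ns}^+(11)$ therefore have genus $3$, $5$, $9$ and $31$. By \eqref{inf}, the primes $5,7,11$ are surjective. It now suffices to find an element of $G$ with
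\begin{equation}\label{outer}
\ve_3=-1,\qquad\chi_\Delta=1,\qquad\ve_p=1\ \text{ for all non-split }p>37.
\end{equation}
Indeed, we can then choose such a $g$ in $\cP$. It lies in $H$, and $g_2\in\cO^\times$. Moreover $g_3$ has trace zero and $g_3^2=\pm I$. So $g_3(I+3bg_3)\in g_3K_3$ has trace $\pm6b$ for any $b\in\Z_3$.

Write $j=u^3$ with $u=s^3+9s-6$, where $s\in\Z_3$ by potential good reduction. If $s$ is a unit, so is $j$. Then the reduction at $3$ is potentially ordinary and $\Phi_3\subseteq\{\pm1\}$. An element of $I_3$ with $\chi_3=-1$ has eigenvalues $1,-1$ modulo $3$, so it satisfies \eqref{outer}.

If $3\mid s$, then $u\equiv-6\bmod27$, so $v_3(j)=3$ and $v_3(j-1728)=5$. In particular $\chi_\Delta$ is ramified at $3$. With $c=27j/(1728-j)$, the curve $E$ is a twist of $y^2=x^3+cx+2c$, and this cubic is Eisenstein at $3$. So $\Phi_3$ has a unique subgroup of order three, which the decomposition group normalizes. Looking modulo $2$ and modulo $p$, we see that an element centralizes this subgroup exactly when $\chi_\Delta=1$, and exactly when $\ve_p=1$. Thus $\ve_p=\chi_\Delta$ on the decomposition group.

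On the other hand, the kernel of $\ve_3\chi_3$ in $N_3$ is the normalizer of a split Cartan subgroup. Its modular curve is given by $u=3(w+1)(w-3)/w$ \cite{Zy}. So $\ve_3$ cuts out $\Q\bigl(\sqrt{-3((u+6)^2+108)}\bigr)$, whose completion at $3$ is the unramified field $\Q_3(\sqrt{-1})$. Hence $\ve_3$ and $\chi_\Delta$ are independent on the decomposition group, and \eqref{outer} can be satisfied.
\end{proof}

\subsection{The prime $2$}

\begin{lemma}\label{adjust}
The group $A_2\cap\cO^\times$ contains elements $t\equiv5\bmod8$ and $t'\equiv-1\bmod4$ of square determinant.
\end{lemma}

\begin{proof}
Let $S':=S\setminus\{5\}$. We claim that $\chi_\Delta$ is not in the group generated by $\chi_4$ and the $\chi_\ell$ with $\ell\in S'$. Otherwise $j-1728\in d(\Q^\times)^2$ for an integer $d$ dividing $\prod_{\ell\in S'}\ell$, and $d\ne\pm1$ by Theorem \ref{square}.

Suppose that $S'$ contains $\ell=7$ or $\ell=11$. Adjoining $\sqrt{d(j-1728)}$ gives a double cover of $X_{\rm ns}^+(\ell)$ branched at the cusps and at the elliptic points of order two. There are $3+5$ or $5+7$ such points, so the cover has genus $3$ or $7$. This contradicts \eqref{inf}. Otherwise $d=\pm3$ and $j=u^3$. The modular curves $\pm3w^2=u^3-1728$ are the elliptic curves $y^2=x^3\mp1$, which have rank zero. This again contradicts \eqref{inf}, and the claim follows.

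Let $x\in\cP$ satisfy $\chi_\ell(x)=1$ for all $\ell\in S'$. Modulo each $\ell\in S\setminus\{3\}$, the element $x^2$ is scalar or lies in $B_\ell^2$. If $3\in S$, then $x_3^2=\pm I$. So one of $x^2$ and $x^2y$ lies in $A$.

Choose such an $x$ with $\det x_2\equiv3\bmod8$. Then $x_2^2\equiv5\bmod8$ in both cases of \eqref{dich}: in the first, $x_2=1+2a$ with $a\bmod2\notin\F_2$, so $x_2^2=1+4(a+a^2)\equiv5$. This gives $t$. By the claim we may also choose $x$ with $\chi_4(x)=1$ and $\chi_\Delta(x)=-1$. Then $x_2^2=-\det x_2\equiv-1\bmod4$, which gives $t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $g$ as in Lemma \ref{goodelt}. It remains to show that the compact set $g_2A_2$ contains a matrix of trace $r$.

\emph{Suppose that $r$ is odd.} Multiplying $g_2$ by a power of $\omega_2$ makes its trace odd. Multiplying by $t'$ if necessary makes it congruent to $r$ modulo $4$. For $n\ge0$ we have $t^{2^n}\equiv1+2^{n+2}\bmod2^{n+3}$, so multiplication by $t^{2^n}$ changes an odd trace by $2^{n+2}$ modulo $2^{n+3}$. Successive approximation gives the trace $r$.

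\emph{Suppose that $r$ is even}, so that $v_2(j)\notin\{3,6,9\}$. The group $\Phi_2$ is a subgroup of $\SL_2(\F_3)$. It is proper, since it embeds in the metabelian group $N_p$ for a non-split $p$. By Kraus \cite{Kr}, we have $\#\Phi_2\in\{4,8\}$ only if $v_2(j)\in\{3,6,9\}$, and $\#\Phi_2=24$ if $v_2(j)\in\{2,10\}$. Hence $\#\Phi_2$ divides $6$ and $v_2(j)\notin\{2,6,10\}$.

Let $W\subseteq G$ be the image of wild inertia at $2$. It acts by $\pm I$ on the odd torsion, so for each $w\in W$ one of $w$ and $wy$ lies in $A$. Also $\det W_2=\Z_2^\times$. We distinguish two cases.

First let $\chi_\Delta$ be unramified at $2$. Then the elements of $A$ just found have $\chi_\Delta=1$. Since $G=L\cN$ and $L\subseteq A$, we can move them into $\cN$ without changing $\chi_\Delta$ or the determinant at $2$. So the determinants of $A_2\cap\cO^\times$ cover $\Z_2^\times/(\Z_2^\times)^2$, which has order four. The group $\cO^\times/(\cO^\times)^2$ has order eight, and $t'$ is a non-square with square determinant. As $\omega_2\in A_2$, it follows that $\cO^\times\subseteq A_2$. Thus $g_2A_2$ contains the unit $r/2+(r/2+1)\sqrt{-3}$, which has trace $r$.

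Now let $\chi_\Delta$ be ramified at $2$. Then $g_2A_2$ contains a matrix $h$ which is a transposition modulo $2$. Also $v_2(j)<12$, since otherwise $j-1728\in-3(\Q_2^\times)^2$. A $2$-integral number of the form $-4s^3(s+8)$ has valuation $2$, $6$, $10$ or at least $12$, so $j$ is not of this form. As $G(2)=\GL_2(\F_2)$ and $\Delta\notin-(\Q^\times)^2$, the criterion of \cite{DD} gives $G(4)=\GL_2(\Z/4\Z)$.

Taking commutators of $\omega_2$ with matrices congruent to $I$ modulo $2$, we find $a=I+2Y\in L_2$ such that $Y\bmod2$ is a transposition different from $h\bmod2$. Then $\tr(hY)$ and $\tr(h(Y+I))$ are odd. For $n\ge1$ we have $a^{2^n}\equiv I+2^{n+1}(Y+I)\bmod2^{n+2}$. So for every $n\ge0$, multiplication by $a^{2^n}$ changes the trace by $2^{n+1}$ modulo $2^{n+2}$. Successive approximation again gives the trace $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Complex conjugation has trace $0$, so in (1) we may assume $r\ne0$. Let $J_r$ be the union of $J$ and the $j$-invariants of the non-cuspidal rational points of $X_{\rm ns}^+(p)$, for the primes $p>37$ dividing $r$. This set is finite by Faltings' theorem. If $j_E\notin J_r$, then (a) holds by Theorem \ref{images}(1).

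In (2), the omitted class contains an odd integer prime to the finitely many non-surjective primes of $E$. That integer satisfies (a) and (b).
\end{proof}

\section{Concluding remarks}\label{remarks}

The natural goal is to show that, outside finitely many $j$-invariants, an elliptic curve over $\Q$ has a missing trace if and only if it lies in $\cF_0$. The opening of Section \ref{mainsec} shows that this follows from a positive answer to Serre's uniformity question. Theorem \ref{main} falls short of it by the hypotheses (a) and (b). Each corresponds to an entanglement which would create a missing trace, and which we have not been able to rule out for non-CM curves.

For (a), suppose that $p$ is non-split and that $\Q(E[2])$ has degree six and lies in $\Q(E[p])$. An element of trace zero modulo $p$ has central square, so it has order at most two on $E[2]$. All odd multiples of $p$ are then missing.

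For (b), suppose that $p$ and $q$ are non-split, with $\ve_p=\chi_4$ and $\ve_q=\chi_\Delta$. An element whose trace is even and prime to $pq$ is then congruent to $I$ modulo $2$ and has determinant $1$ modulo $4$. Its trace is therefore $2$ modulo $4$, and all multiples of $4$ prime to $pq$ are missing. The case $p=q\geq13$ is excluded by Theorem \ref{square}.

It would also be of interest to determine the exceptional $j$-invariants, even for $r=1$. This would give a complete list of the elliptic curves over $\Q$ with a congruence obstruction to anomalous primes.

\end{document}
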